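\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Sharp and nearly sharp Ramsey bounds\\ for tight cycles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_s^3$ be the 3-uniform tight cycle of length $s$. For fixed $s\ge 5$ not divisible by 3, Mubayi and R\"odl showed that $\log r(C_s^3,K_t^3)$ lies between $\Omega(t)$ and $O(t^2\log t)$. We prove that it is $t^{1+o(1)}$ for every such $s$. More precisely,
$$r(C_5^3,K_t^3)=2^{O(t\log^2 t)} \qquad\hbox{and}\qquad r(C_s^3,K_t^3)=2^{O(t\log t)} \quad\hbox{for } s\ge 7.$$
The second bound is new for $s\in\{7,10,13\}$ and matches the known lower bound $2^{\Omega(t\log t)}$. The first is within a factor of $\log t$ of that lower bound in the exponent. It is proved by a density increment argument that finds large books in the links of any triple system with small independence number.
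\end{abstract}

\section{Introduction}
A triple system, or 3-graph, $H$ is a family of 3-element subsets of a vertex set $V(H)$. A set of vertices is independent if it contains no edge, and $K_t^3$ is the 3-graph formed by all triples on $t$ vertices. For a 3-graph $F$, the Ramsey number $r(F,K_t^3)$ is the least $n$ for which every 3-graph on $n$ vertices has a copy of $F$ or an independent set of size $t$. For a family $\mathcal F$ we define $r(\mathcal F,K_t^3)$ in the same way, allowing a copy of any member of $\mathcal F$. Our subject is the growth of these numbers when $F$ is a fixed cycle.

For graphs, the Ramsey number of a fixed cycle against $K_t$ is polynomial in $t$. For the triangle it has order $t^2/\log t$, by theorems of Ajtai-Koml\'os-Szemer\'edi~\cite{AKS} and Kim~\cite{K}. Loose cycles in 3-graphs behave similarly. Kostochka-Mubayi-Verstra\"ete~\cite{KMV} showed that the answer for the loose triangle is $t^{3/2+o(1)}$, and Basu-Dhawan-Methuku~\cite{BDM} recently showed that it is $o(t^{3/2})$. The 3-graphs $F$ for which $r(F,K_t^3)$ is polynomial have now been characterized by Gishboliner-Hajebi-Li~\cite{GHL}. Outside that class, the order of $\log r(F,K_t^3)$ is rarely known. The basic example is $K_4^3$ minus an edge, where it is $t\log t$ by results of Erd\H os-Hajnal~\cite{EH} and Fox-He~\cite{FH}.

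The tight cycle $C_s^3$ has the integers modulo $s$ as its vertices and the triples $\{i,i+1,i+2\}$ as its edges. If $3$ divides $s$, then it is 3-partite and its Ramsey number against $K_t^3$ is polynomial. For all other $s\ge5$, Mubayi and R\"odl~\cite{MR} proved that
\begin{equation}\label{mr}
2^{\Omega(t)}\le r(C_s^3,K_t^3)\le 2^{O(t^2\log t)}.
\end{equation}
Mubayi~\cite{M} reduced the upper bound to $2^{O(t\log t)}$ for $s\in\{8,11,14\}$ and $s\ge16$. He asked for similar bounds for the lengths $4,5,7,10,13$ (see also \cite[Problem 8.9]{MS}). Later Conlon-Fox-Gunby-He-Mubayi-Suk-Verstra\"ete~\cite{CFG} proved that
\begin{equation}\label{lower}
r(C_s^3,K_t^3)\ge 2^{\Omega(t\log t)}\qquad\hbox{whenever } s\not\equiv0 \hbox{ (mod 3)}.
\end{equation}
They also gave upper bounds of this order for the easier problem in which the clique is replaced by a complete 3-partite 3-graph. To our knowledge, the upper bound in (\ref{mr}) has remained the best one for $s\in\{5,7,10,13\}$. We improve it in all four cases.

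\begin{theorem}\label{main}
Let $s\ge5$ be fixed with $s\not\equiv0$ (mod 3). There are $c_1,c_2>0$ such that, for all large $t$,
$$2^{c_1t\log t}<r(C_s^3,K_t^3)<
\begin{cases}
2^{c_2t\log^2t} & \hbox{if } s=5,\\
2^{c_2t\log t} & \hbox{if } s\ge7.
\end{cases}$$
\end{theorem}

The lower bound here is (\ref{lower}), and our contribution is the upper bound. Theorem~\ref{main} gives the correct power of $t$ in the exponent throughout the range of (\ref{mr}), and the order of the exponent for every $s\neq5$ in that range. For $s=5$ a factor of $\log t$ remains, and we have not been able to remove it.

The bound for $s\ge7$ needs only a small change to the argument of~\cite{M}, and is proved in Section~\ref{long}. The main work is the case $s=5$. Any two vertices of $C_5^3$ lie in a common edge, so it cannot be obtained by blowing up a smaller 3-graph. The proof in~\cite{MR} finds it through an on-line Ramsey game, following Conlon-Fox-Sudakov~\cite{CFS}. We instead show in Section~\ref{five} that a $C_5^3$-free 3-graph has two large independent sets with no edges between them. The tool for this is a theorem about books in links, proved in Section~\ref{books}, which holds for all 3-graphs and may have other uses.

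All logarithms are to base 2. In a 3-graph $H$ we write $N(x,y)=\{z: xyz\in H\}$, so that $N(x,x)=\emptyset$. Two counting facts will be used several times. First, suppose that $|W|\ge t\ge3$ and $W$ contains no independent set of size $t$. By double counting, $W$ spans at least $\binom{|W|}{3}/\binom t3\ge(|W|/t)^3$ edges, and therefore
\begin{equation}\label{dense}
\sum_{(x,y)\in W^2}|N(x,y)\cap W|\ge 6t^{-3}|W|^3.
\end{equation}
Second, if a set of pairs in $P\times Q$ has size at least $2\gamma|P||Q|$, then at least $\gamma|P|$ elements of $P$ are each the first entry of at least $\gamma|Q|$ of these pairs. We call this {\it averaging}.

\section{Cycles of length at least seven}\label{long}
Let $F(p)$ be the blowup of $F$ in which each vertex is replaced by $p$ copies, and let $\mathcal F(p)=\{F(p):F\in\mathcal F\}$. The following supersaturation result was proved for a single 3-graph in~\cite{MR} and extended to families in~\cite{M}.

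\begin{theorem}[\cite{M,MR}]\label{super}
For every finite family $\mathcal F$ of 3-graphs and every $p\ge2$ there is a constant $c$ such that $r(\mathcal F(p),K_t^3)<r(\mathcal F,K_t^3)^c$ for all $t\ge 3$.
\end{theorem}

Let $H_5=\{abu,abv,abw,auv,buw\}$. Mubayi~\cite{M} bounded the Ramsey number of the family consisting of $K_4^3$, $H_5$ and a third 3-graph on six vertices. We observe that the third member can be dropped.

\begin{theorem}\label{h5}
For $t\ge3$ we have $r(\{K_4^3,H_5\},K_t^3)\le t^{3t}$.
\end{theorem}

\begin{proof}
Suppose that $H$ has $t^{3t}$ vertices and contains no $K_4^3$, no $H_5$ and no independent set of size $t$. Let $W$ be any set of at least $t$ vertices. By (\ref{dense}) there are $a,b\in W$ such that $S=N(a,b)\cap W$ has size at least $6|W|/t^3$. No $u\in S$ lies in edges $auv$ and $buw$ with $v,w\in S$, since this gives a $K_4^3$ if $v=w$ and an $H_5$ if $v\ne w$. So, after exchanging $a$ and $b$ if necessary, at least half of the vertices $u\in S$ lie in no edge $auv$ with $v\in S$.

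We have found $a\in W$ and $W'\subset W\setminus\{a\}$ with $|W'|\ge|W|/t^3$ such that no edge consists of $a$ and two vertices of $W'$. Starting from $V(H)$ and passing from $W$ to $W'$ each time, we can do this $t$ times. The $t$ vertices chosen as $a$ form an independent set, a contradiction.
\end{proof}

In each of the cyclic sequences
$$(w,b,u,a,v,b,a)\qquad\hbox{and}\qquad(u,v,a,b,u,w,b,a),$$
every three consecutive terms form an edge of $H_5$ (the second sequence comes from~\cite{M}). This property is kept when three consecutive terms $x,y,z$ are replaced by $x,y,z,x,y,z$. Hence $C_s^3\subset H_5(s)$ for all $s\ge7$ with $s\not\equiv0$ (mod 3). Identifying $v$ and $w$ shows that $C_s^3\subset K_4^3(s)$ as well. Theorems~\ref{super} and~\ref{h5} now give the upper bound in Theorem~\ref{main} for $s\ge7$.

\section{The cycle of length five}\label{five}
Let $T_5$ be the 3-graph with vertices $a,b,x,y,y'$ and the seven edges
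$$aby,\quad axy,\quad bxy,\quad aby',\quad axy',\quad bxy',\quad xyy'.$$
This is Tur\'an's $K_4^3$-free construction on five vertices. It contains the tight cycle $(a,b,y,x,y')$, so the next result completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{t5}
$r(T_5,K_t^3)=2^{O(t\log^2t)}$.
\end{theorem}

We use the absence of $T_5$ in the following form.

\medskip
\noindent{\bf Fact.} If $H$ is $T_5$-free and $y,y'\in N(a,b)\cap N(a,x)\cap N(b,x)$, then $xyy'\notin H$.
\medskip

Indeed, otherwise all seven triples above are edges. The five vertices are then distinct, because any two of them appear together in one of these triples.

For the rest of the proof $t$ is sufficiently large, and
$$L=\log t,\qquad \delta=t^{-3},\qquad \epsilon=2^{-37L^2},\qquad \eta=2^{-151tL^2}.$$
Let $H$ be a 3-graph and $W\subset V(H)$. A {\it star in $W$} is a pair $(z,Y)$, where $z\in W$ and $Y$ is a nonempty subset of $W$, such that
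$$|N(z,y)\cap W|\ge2\delta|W|\qquad\hbox{for all } y\in Y.$$
A {\it spine} of $(z,Y)$ is an ordered pair $(a,b)\in V(H)^2$ such that
$$zab\in H\qquad\hbox{and}\qquad |N(z,a)\cap N(z,b)\cap Y|\ge\epsilon|Y|.$$
Thus, in the link graph $\{uv: zuv\in H\}$ of $z$, a spine is the common edge of a book of triangles with at least $\epsilon|Y|$ pages in $Y$. Note that the definition of a spine does not refer to $W$.

\begin{theorem}\label{book}
Let $H$ be a 3-graph on $n$ vertices with no independent set of size $t$. Then there is a set $W\subset V(H)$ with $|W|\ge\eta n$ such that every star in $W$ has at least $\eta^3n^2$ spines.
\end{theorem}

We postpone the proof to Section~\ref{books}. It is important that one set $W$ serves for all stars, since we will apply the conclusion from both sides of a bipartite graph.

\bigskip
\noindent{\bf Proof of Theorem~\ref{t5}.} Write $R(t)=r(T_5,K_t^3)$. Let $t=2k$ be large, and put $M=R(k)$ and $n=\lceil M^{3/2}\eta^{-9}\rceil$. We will show that $R(t)\le n$. Suppose instead that $H$ is a $T_5$-free 3-graph on $n$ vertices with no independent set of size $t$.

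\medskip
\noindent{\bf Claim 1.} There are sets $X,Z\subset V(H)$, each of size at least $\eta^5n$, and sets $B(x)\subset Z\setminus\{x\}$ for $x\in X$, such that
\begin{enumerate}[(i)]
\item $|B(x)|\ge\epsilon^2\delta|Z|$ for all $x\in X$,
\item $xzz'\notin H$ whenever $x\in X$ and $z,z'\in B(x)$,
\item $xx'z\notin H$ whenever $x,x'\in X$ and $z\in B(x)\cap B(x')$.
\end{enumerate}

\noindent{\bf Proof of Claim.} Take $W$ from Theorem~\ref{book}, and note that $|W|\ge\eta n\ge t$. For $z\in W$ let
$$G(z)=\{x\in W: |N(z,x)\cap W|\ge2\delta|W|\}.$$
Then $z\notin G(z)$, and $x\in G(z)$ iff $z\in G(x)$. The pairs $(z,x)$ with $x\notin G(z)$ contribute at most $2\delta|W|^3$ to the sum in (\ref{dense}), so $\sum_z|G(z)|\ge4\delta|W|^2$. By averaging, at least $2\delta|W|$ vertices $z\in W$ have $|G(z)|\ge2\delta|W|$. For each of them $(z,G(z))$ is a star in $W$, and so has at least $\eta^3n^2$ spines. There are only $n^2$ ordered pairs of vertices. Hence there are a pair $(a,b)$ and a set $Z$ of these vertices, with $|Z|\ge2\delta\eta^3|W|$, such that $(a,b)$ is a spine of $(z,G(z))$ for every $z\in Z$.

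We now reverse the roles of the two sides. For $x\in W$ let
$$Y(x)=\{z\in Z: x\in N(z,a)\cap N(z,b)\cap G(z)\}.$$
Each $z\in Z$ lies in at least $\epsilon|G(z)|\ge2\epsilon\delta|W|$ of these sets. By averaging, at least $\epsilon\delta|W|$ vertices $x\in W$ have $|Y(x)|\ge\epsilon\delta|Z|$. For each of them $(x,Y(x))$ is a star in $W$, because $Y(x)\subset G(x)$. As before, there are a pair $(a',b')$ and a set $X$ of these vertices, with $|X|\ge\epsilon\delta\eta^3|W|$, such that $(a',b')$ is a spine of $(x,Y(x))$ for every $x\in X$. Since $\epsilon\delta\ge\eta$, both $X$ and $Z$ have size at least $\eta^5n$.

For $x\in X$ define
$$B(x)=N(x,a')\cap N(x,b')\cap Y(x).$$
Then $B(x)\subset Z\setminus\{x\}$ and $|B(x)|\ge\epsilon|Y(x)|$, which gives (i). If $x\in X$ and $z\in B(x)$, then the six triples
$$abz,\quad axz,\quad bxz,\qquad a'b'x,\quad a'zx,\quad b'zx$$
are edges of $H$. The first three say that $z\in N(a,b)\cap N(a,x)\cap N(b,x)$, so the Fact gives (ii). The last three say that $x\in N(a',b')\cap N(a',z)\cap N(b',z)$, so the Fact gives (iii). \qed

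\medskip
The next step is a standard use of dependent random choice (see~\cite{FS}). For $I\subset X$ write $B(I)=\bigcap_{x\in I}B(x)$.

\medskip
\noindent{\bf Claim 2.} There is a set $X'\subset X$ with $|X'|\ge M$ such that $|B(I)|\ge M$ for every $k$-subset $I$ of $X'$.

\medskip
\noindent{\bf Proof of Claim.} Pick $3k$ vertices of $Z$ independently and uniformly at random, and let $X_0$ be the set of $x\in X$ for which $B(x)$ contains all of them. As $\epsilon^2\delta\ge2^{-75L^2}$ and $3k\le 2t$, we have $(\epsilon^2\delta)^{3k}\ge\eta$. So (i) gives
$$\E|X_0|\ge\eta|X|\ge\eta^6n\ge M+1.$$
Call a $k$-set $I\subset X$ bad if $|B(I)|<M$. The choice of $n$ gives $M/|Z|\le M\eta^{-5}/n\le n^{-1/3}$, so the expected number of bad subsets of $X_0$ is at most $n^k(M/|Z|)^{3k}\le1$. For some outcome, then, $|X_0|$ exceeds the number of its bad subsets by at least $M$. Deleting one vertex from each bad subset leaves the required set $X'$. \qed

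\medskip
Since $M=R(k)$, there is an independent $k$-set $I\subset X'$, and then an independent $k$-set $J\subset B(I)$. These sets are disjoint because $x\notin B(x)$. By (ii) and (iii), $I\cup J$ is an independent set of size $t$. This contradiction shows that $R(t)\le n$, and hence
$$\log R(2k)\le\tfrac32\log R(k)+O(k\log^2k).$$
The numbers $u_j=2^{-j}\log R(2^j)$ therefore satisfy $u_{j+1}\le\frac34u_j+O(j^2)$, so $u_j=O(j^2)$. As $R$ is nondecreasing, $\log R(t)=O(t\log^2t)$. \qed

\section{Books in links}\label{books}
This section is devoted to Theorem~\ref{book}. Assuming that it fails, we build an independent set one vertex at a time, using centers of stars with few spines. The difficulty is that the link of a vertex chosen earlier may become dense on the set of remaining candidates. Whenever this happens we will increase a certain density attached to that vertex by a constant factor, so it happens only $O(\log t)$ times for each vertex. This alternation between extending a set and boosting a density is in the spirit of the book algorithms of Campos-Griffiths-Morris-Sahasrabudhe~\cite{CGMS} and Balister et al.~\cite{BBC} for graph Ramsey numbers.

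The increment comes from the following lemma, which says that many unusually small intersections force many unusually large ones. It is a form of the positivity argument of Kelley and Meka~\cite{KM}, adapted to bipartite graphs by Kelley-Lovett-Meka~\cite{KLM}. We include a proof of the version we need.

\begin{lemma}\label{inc}
Let $W$ and $Y$ be nonempty finite sets, and let $q$ be a positive integer. For each $x\in W$ let $S(x)$ be a nonempty subset of $Y$, and put
$$\kappa(x,x')=\frac{|S(x)\cap S(x')|\,|Y|}{|S(x)|\,|S(x')|}.$$
Suppose that $\kappa(x,x')\le1/2$ for at least $10q2^{-q}|W|^2$ pairs $(x,x')\in W^2$. Then there are $x_0\in W$ and $\lambda\ge2^{1/4}$ such that $\kappa(x,x_0)\ge\lambda$ for at least $\lambda^{-8q}|W|$ elements $x\in W$.
\end{lemma}

\begin{proof}
All expectations below are over independent uniform choices from $W$ or $Y$. Let $f_x(y)=\frac{|Y|}{|S(x)|}{\bf 1}_{S(x)}(y)-1$. Then $\kappa(x,x')-1=\E_y f_x(y)f_{x'}(y)$, so for every integer $j\ge0$,
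$$\E_{x,x'}(\kappa(x,x')-1)^j=\E_{y_1,\ldots,y_j}\big(\E_x f_x(y_1)\cdots f_x(y_j)\big)^2\ge0.$$
Expand $\kappa^{4q}=(1+(\kappa-1))^{4q}$, take expectations, and keep only the middle term. This gives
$$\E_{x,x'}\,\kappa^{4q}\ge\binom{4q}{2q}\E_{x,x'}(\kappa-1)^{2q}\ge\frac{2^{4q}}{4q+1}\cdot10q2^{-q}\cdot2^{-2q}\ge2^{q+1}.$$
Fix $x_0$ such that $\xi(x)=\kappa(x,x_0)^{4q}$ has mean at least $2^{q+1}$. If $\Prob(\xi\ge u)<u^{-2}$ for all $u\ge2^q$, then
$$\E\,\xi\le2^q+\int_{2^q}^\infty u^{-2}\,du<2^{q+1},$$
which is false. So $\Prob(\xi\ge u)\ge u^{-2}$ for some $u\ge2^q$, and we take $\lambda=u^{1/(4q)}$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{book}.} Call a pair $(z,Y)$ with $Y\ne\emptyset$ {\it poor} if it has fewer than $\eta^3n^2$ spines. Suppose that the theorem is false, so that there is a poor star in every set of at least $\eta n$ vertices.

A {\it configuration of length $m$} consists of poor pairs $(z_1,Y_1),\ldots,(z_m,Y_m)$ with $z_1,\ldots,z_m$ distinct, subsets $Y_i'\subset Y_i$, real numbers $\sigma_i\ge1$, and a set $W\subset V(H)\setminus\{z_1,\ldots,z_m\}$, such that
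\begin{enumerate}[(a)]
\item no edge has the form $z_iz_jx$ with $x\in W\cup\{z_1,\ldots,z_m\}$,
\item $|N(z_i,x)\cap Y_i'|\ge\sigma_i\delta|Y_i'|$ for all $i$ and all $x\in W$,
\item $|Y_i'|\ge\sigma_i^{-12L}|Y_i|$ for all $i$,
\item $|W|\ge(\delta/4)^m(\sigma_1\cdots\sigma_m)^{-50L}\,n$.
\end{enumerate}
Taking $W=V(H)$ gives a configuration of length 0. In any configuration $\{z_1,\ldots,z_m\}$ is independent by (a), so $m<t$. The sets $Y_i'$ and $W$ are nonempty by (c) and (d), so (b) implies that $\sigma_i\le1/\delta=2^{3L}$. Substituting this into (c) and (d), we obtain
\begin{equation}\label{sizes}
|Y_i'|\ge2^{-36L^2}|Y_i|\qquad\hbox{and}\qquad |W|\ge(\delta/4)^t\,2^{-150tL^2}n\ge2\eta n.
\end{equation}

Fix a configuration of length $m$, and let $e_i$ be the number of pairs $(a,b)\in W^2$ with $z_iab\in H$.

\medskip
\noindent{\bf Claim 3.} If $e_i\ge t^{-5}|W|^2$ for some $i$, then there is a configuration of length $m$ in which $\sigma_1\cdots\sigma_m$ is larger by a factor of at least $2^{1/4}$.

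\medskip
\noindent{\bf Proof of Claim.} We apply Lemma~\ref{inc} to $W$ and $Y_i'$, with $S(x)=N(z_i,x)\cap Y_i'$ and $q=\lceil6L\rceil$. By (b), $|S(x)|\ge\delta|Y_i'|$ for all $x\in W$. By (\ref{sizes}), the number of spines of the poor pair $(z_i,Y_i)$ is less than
$$\eta^3n^2\le\eta|W|^2\le\tfrac12t^{-5}|W|^2.$$
So at least $\frac12t^{-5}|W|^2\ge10q2^{-q}|W|^2$ of the pairs $(a,b)$ counted by $e_i$ are not spines. For each of these, (\ref{sizes}) gives
$$|S(a)\cap S(b)|<\epsilon|Y_i|\le2^{-L^2}|Y_i'|,$$
and hence $\kappa(a,b)\le2^{-L^2}\delta^{-2}\le1/2$. The lemma provides $x_0\in W$ and $\lambda\ge2^{1/4}$ such that $W'=\{x\in W:\kappa(x,x_0)\ge\lambda\}$ has size at least $\lambda^{-8q}|W|\ge\lambda^{-50L}|W|$.

Replace $W$ by $W'$, $Y_i'$ by $S(x_0)$ and $\sigma_i$ by $\lambda\sigma_i$. Conditions (a) and (d) still hold, as do (b) and (c) for indices other than $i$. Condition (b) holds for $i$ because each $x\in W'$ satisfies
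$$\frac{|N(z_i,x)\cap S(x_0)|}{|S(x_0)|}=\kappa(x,x_0)\frac{|S(x)|}{|Y_i'|}\ge\lambda\sigma_i\delta.$$
Condition (c) holds for $i$ because $|S(x_0)|/|Y_i'|\ge\delta=2^{-3L}\ge\lambda^{-12L}$. \qed

\medskip
\noindent{\bf Claim 4.} If $e_i<t^{-5}|W|^2$ for all $i$, then there is a configuration of length $m+1$.

\medskip
\noindent{\bf Proof of Claim.} For $z\in W$ let $D(z)=W\cap\bigcup_{i\le m}N(z_i,z)$. Then
$$\sum_{z\in W}|D(z)|\le\sum_{i\le m}e_i\le t^{-4}|W|^2\le\frac\delta8|W|^2.$$
Thus $W_0=\{z\in W:|D(z)|\le\delta|W|/4\}$ has size at least $|W|/2$, which is at least $\eta n$ by (\ref{sizes}). By assumption there is a poor star $(z,Y)$ in $W_0$. Since it is a star, at least $2\delta|W_0||Y|$ pairs $(x,y)\in W_0\times Y$ satisfy $zxy\in H$. By averaging, the set
$$U=\{x\in W_0:|N(z,x)\cap Y|\ge\delta|Y|\}$$
has size at least $\delta|W_0|\ge\delta|W|/2$. Also $z\notin U$. Put $W'=U\setminus D(z)$, so that $|W'|\ge\delta|W|/4$.

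Set $z_{m+1}=z$, $Y_{m+1}=Y'_{m+1}=Y$ and $\sigma_{m+1}=1$, and replace $W$ by $W'$. Conditions (b), (c) and (d) hold by construction. For (a), a triple in $W'\cup\{z_1,\ldots,z_{m+1}\}$ containing two of $z_1,\ldots,z_m$ is not an edge, because $W'\cup\{z\}\subset W$. A triple $z_izx$ with $i\le m$ and $x\in W'$ is not an edge, because $x\notin D(z)$. \qed

\medskip
Now take a configuration whose length $m$ is as large as possible. Since $\sigma_1\cdots\sigma_m\le\delta^{-m}$ in every configuration of this length, Claim 3 can be applied only finitely many times in succession. After that, Claim 4 gives a configuration of length $m+1$. This contradiction proves the theorem. \qed

\section{Concluding remarks}

$\bullet$ The extra logarithm for $s=5$ comes entirely from Theorem~\ref{book}. A vertex $z_i$ may require about $\log t$ applications of Claim 3, and each of them may shrink both $W$ and $Y_i'$ by a power of $t$. If Theorem~\ref{book} held with $\epsilon=t^{-O(1)}$ and $\eta=t^{-O(t)}$, then the argument of Section~\ref{five} would give a positive answer to the following question.

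\begin{problem}
Is $r(C_5^3,K_t^3)=2^{O(t\log t)}$?
\end{problem}

\noindent$\bullet$ The only length not divisible by 3 for which the power of $t$ in the exponent is still unknown is $s=4$. Here $C_4^3=K_4^3$, and the best bounds we know of are $2^{\Omega(t\log t)}$ and $2^{O(t^2\log t)}$, from~\cite{CFS}. Theorem~\ref{book} applies to $K_4^3$-free 3-graphs, but we have no replacement for the Fact in Section~\ref{five}. The Fact excludes a triple $xyy'$ through separate conditions on the pairs $xy$ and $xy'$, whereas excluding it by means of a $K_4^3$ also requires a condition on $yy'$.

\begin{problem}
Is $r(K_4^3,K_t^3)=2^{t^{1+o(1)}}$?
\end{problem}

\end{document}
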